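# Tate Duality in Positive Dimension over Rings of Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Artin–Mazur–Milne duality and the Poitou–Tate theorem for all flat affine commutative group schemes of finite type over the $S$-integers of a global field. The set $S$ is arbitrary, number fields are allowed, and nothing is assumed about the closed fibers. This extends both Rosengarten's theorem, in which $S$ contains every place, and flat duality for finite group schemes. The proof rests on a local duality valid at every place, and on the exactness of Cartier duality over bases of dimension one.

## 1. Introduction and Main Results

### 1.1. Introduction

The duality theorems for finite Galois modules have been extended in two directions that concern us. Artin, Mazur and Milne treat finite flat group schemes over number rings and over curves over finite fields [Mi, Ch. III]; Demarche and Harari [DH1] give a complete proof. Rosengarten [Ro], building on Česnavičius [Ce], treats affine commutative groups of any dimension, but over the global field itself. His integral statements exclude finitely many places. Integral duality in positive dimension is known for special classes, such as tori and complexes of tori ([Mi, II.4], [DH2]) and Néron models of abelian varieties ([Mi, III.9], [Su]).

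We prove the common generalization of the theorems of Artin–Mazur–Milne and Rosengarten. The dual object is still the ordinary Cartier dual sheaf, even in mixed characteristic.

### 1.2. Main results

A *$T$-group* means a flat affine commutative group scheme $\mathcal G$ of finite type over $T$. We write $G$ for its generic fiber and $\widehat{\mathcal G}=\mathcal Hom(\mathcal G,\mathbf G_m)$. Cohomology is fppf, with Tate's modification at archimedean places. We put $A^*=\operatorname{Hom}(A,\mathbf Q/\mathbf Z)$, and $A_{\rm pro}$ denotes profinite completion.

Let $K$ be a global field, and let $X$ be the spectrum of its ring of integers or its smooth proper curve. Let $S$ be any set of places containing the archimedean ones, and let $X_S$ be the localization of $X$ whose closed points are the places outside $S$. Thus $X_S=\operatorname{Spec}\mathcal O_S$ if $S\neq\emptyset$. Cohomology with compact support is recalled in §5.1.

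**Theorem 1.1.** *For every $X_S$-group $\mathcal G$, the cone of the cup product map*
$$\phi:R\Gamma_c(X_S,\mathcal G)\longrightarrow R\Gamma(X_S,\widehat{\mathcal G})^*[-3]$$
*depends only on $G$ and has uniquely divisible cohomology. The maps*
$$\phi^r:H^r_c(X_S,\mathcal G)\longrightarrow H^{3-r}(X_S,\widehat{\mathcal G})^*$$
*are bijective for $r\geq2$, and for all $r$ if $G$ has finite exponent.*

So $\phi\otimes^L\mathbf Z/n$ is an isomorphism for every $n\ge1$. The cone is nonzero already for $\mathbf G_m$, where $\phi^1$ is the reciprocity map.

Let $P^r_S(G)$ be the restricted product of the $H^r(K_v,G)$ over $v\in S$. Let $Ш^r(\mathcal O_S,\cdot)$ be the kernel of restriction to these places.

**Theorem 1.2.** *Let $S\ne\emptyset$. For every $\mathcal O_S$-group $\mathcal G$ there is a functorial exact sequence*
$$\begin{aligned}
\mathcal G(\mathcal O_S)_{\rm pro}&\to P^0_S(G)_{\rm pro}\to H^2(\mathcal O_S,\widehat{\mathcal G})^*\\
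\to H^1(\mathcal O_S,\mathcal G)&\to P^1_S(G)\to H^1(\mathcal O_S,\widehat{\mathcal G})^*\\
\to H^2(\mathcal O_S,\mathcal G)&\to P^2_S(G)\to H^0(\mathcal O_S,\widehat{\mathcal G})^*.
\end{aligned}$$
*The first map is injective if $K$ is a function field, and the last is surjective if $S$ contains a finite place. For $r=1,2$, the groups $Ш^r(\mathcal O_S,\mathcal G)$ and $Ш^{3-r}(\mathcal O_S,\widehat{\mathcal G})$ are finite and dual to each other.*

Taking all places of a function field gives [Ro, Thms. 1.2.9, 1.2.10], although we do not compare our pairings on $Ш$ with the cocycle formulas there.

The local input is the following. Here $R\Gamma_{\mathfrak m}$ is cohomology supported at the closed point.

**Theorem 1.3.** *Let $O$ be the ring of integers of a nonarchimedean local field $K$. For every $O$-group $\mathcal G$ and every $r$, cup product gives an isomorphism*
$$H^r(O,\mathcal G)\xrightarrow{\sim}H^{3-r}_{\mathfrak m}(O,\widehat{\mathcal G})^*.$$
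*In particular, the image of $H^{2-r}(O,\widehat{\mathcal G})$ in $H^{2-r}(K,\widehat G)$ is the exact annihilator of $H^r(O,\mathcal G)$.*

For example, $H^3(\mathbf Z_p,\widehat{\mathbf G}_a)\simeq\mathbf Q_p/\mathbf Z_p$, although $\widehat{\mathbf G}_a$ vanishes on all reduced schemes. Our dévissages depend on the next result.

**Theorem 1.4.** *Let $T$ be an excellent Dedekind scheme whose closed points have perfect residue fields of positive characteristic. For every $T$-group $\mathcal G$, the fppf sheaf $\mathcal Ext^1(\mathcal G,\mathbf G_m)$ vanishes on quasi-finite flat $T$-schemes. Hence $\mathcal G\mapsto\widehat{\mathcal G}$ is exact on such schemes.*

**Remark 1.5.** Theorem 1.4 fails in residue characteristic zero, by Gabber's example [Ro, Rem. 2.2.16]; see also [RR] and [AM]. Theorem 1.3 needs flatness. Indeed, for $p$ odd, let $\mathcal G\subset(\mathbf Z/2)_{\mathbf Z_p}$ be the union of the zero section and the special fiber. Then $R\Gamma(\mathbf Z_p,\mathcal G)=0$, while $H^0_{\mathfrak m}(\mathbf Z_p,\widehat{\mathcal G})\ne0$. Nonaffine groups require a different dual, since abelian schemes have no characters, and we do not treat them.

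### 1.3. Overview of methods

We do not classify models. Instead, we express each dilatation of a smooth group through two short exact sequences (§2). This reduces Theorem 1.4 to three groups of dimension one (§3). It also shows that the failure of local duality is unchanged on passing to congruence subgroups, and it disappears in the limit over those subgroups (§4).

As in [Ro], the additive group is studied through the Brauer group of the affine line. In characteristic $p$ we use Rosengarten's computation. In mixed characteristic we use Witt vectors and a theorem of Bright and Newton.

Finally, local duality makes the global cone independent of $S$ and of the model (§5). We do not use the nine-term sequence of [Ro].

### 1.4. Notation and terminology

Every fppf covering has a quasi-finite refinement [EGA IV, 17.16.2]. By Cartan's criterion, a sheaf that vanishes on quasi-finite flat $T$-schemes therefore has no cohomology on them. A statement about sheaves holds *on the small site* if it holds on these schemes.

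In §§2–4, $O$ is an excellent henselian discrete valuation ring with uniformizer $\pi$, valuation $v$, fraction field $K$, and perfect residue field $k$ of characteristic $p>0$. Unless stated otherwise, $B$ is a finite flat $O$-algebra. *Locally* means after replacing $B$ by a finite faithfully flat $B$-algebra. Such algebras refine all fppf coverings of $B$.

## 2. Models over a Discrete Valuation Ring

In this section we collect the geometric constructions used in both dévissages.

### 2.1. Smooth resolutions

The quotient of an $O$-group by a flat closed subgroup is an $O$-group [An, Thm. 4.C, Prop. 2.3.1].

**Lemma 2.1.** *Every $O$-group lies in an exact sequence $0\to\mathcal G\to\mathcal H_0\xrightarrow q\mathcal H_1\to0$ of $O$-groups, with the $\mathcal H_i$ smooth with connected fibers. If $O$ is complete and $k$ is finite, then $H^1(O,\mathcal G)$ has finite exponent and $H^r(O,\mathcal G)=0$ for $r\ge2$.*

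*Proof.* Choose a closed embedding $\mathcal G\subset\mathrm{GL}_n$. The smallest linear subspace of $M_n(K)$ containing the scheme $G$ is a commutative subalgebra. Let $A$ be its intersection with $M_n(O)$. By flatness, $\mathcal G$ lies in $\mathcal H_0=\operatorname{Res}_{A/O}\mathbf G_m$. Put $\mathcal H_1=\mathcal H_0/\mathcal G$.

In the second assertion the $\mathcal H_i$ have no higher cohomology, by Lang's theorem. This gives the vanishing, and $H^1(O,\mathcal G)=\mathcal H_1(O)/q\mathcal H_0(O)$. There is a $K$-homomorphism $s:H_1\to H_0$ such that $qs$ is a nonzero integer. This is because surjections of tori split up to isogeny, and unipotent groups are vector groups or have finite exponent. The map $s$ carries a subgroup of finite index in $\mathcal H_1(O)$ into $\mathcal H_0(O)$, which bounds the exponent. ∎

### 2.2. Dilatations

Let $\mathcal G$ be smooth and $C\subset\mathcal G_k$ a smooth closed subgroup. The dilatation along $C$ is the smooth $O$-group whose points on flat $O$-schemes are the points of $\mathcal G$ that reduce into $C$. Its special fiber is an extension of $C$ by a vector group [WW, §1].

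Dilating $n$ times along the origin gives the congruence subgroup $\mathcal G_n$, whose points are those that vanish modulo $\pi^n$.

If $\mathcal Q$ is a smooth $O$-group and $C$ is the kernel of a smooth surjection $\mathcal G_k\to\mathcal Q_k$, we call the dilatation *elementary of type $\mathcal Q$*.

**Lemma 2.2.** *Let $\mathcal G'\to\mathcal G$ be elementary of type $\mathcal Q$. It factors through a smooth $O$-group $\mathcal P$ lying in exact sequences*
$$0\to\mathcal G'\to\mathcal P\to\mathcal Q\to0,\qquad 0\to\mathcal Q_1\to\mathcal P\to\mathcal G\to0.$$

*Proof.* Dilate $\mathcal G\times\mathcal Q$ along the graph of $\mathcal G_k\to\mathcal Q_k$. Both projections are smooth and surjective on each fiber, hence smooth and surjective. Their kernels are flat, and have the same points on flat $O$-schemes as $\mathcal G'$ and $\mathcal Q_1$. ∎

**Lemma 2.3.** *Let $\mathcal G\to\mathcal H$ be a homomorphism of smooth $O$-groups with connected fibers that is generically an isomorphism. It is a composite of elementary dilatations between such groups, whose types are $\mathbf G_a$ or tori.*

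*Proof.* As in [WW, Thm. 1.4], dilate $\mathcal H$ along the image $C$ of $\mathcal G_k$, and repeat. Suppose that $f$ is regular on $\mathcal G$ and that $\pi^nf$ is regular on $\mathcal H$, with $n\ge1$. Then $\pi^{n-1}f$ is regular on the dilatation. So the process reaches $\mathcal G$.

Each center $C$ is smooth and connected. As $k$ is perfect, $\mathcal H_k/C$ has a filtration whose quotients are $\mathbf G_a$ or tori, and tori lift to $O$. This filtration factors the dilatation as required. ∎

### 2.3. Vertical divisors

Let $Y$ be flat of finite type over $O$. A *vertical divisor* on $Y_B$ is a Cartier divisor that is zero on the generic fiber. These form an étale sheaf in $Y$, and pull back along all morphisms of flat $O$-schemes.

For an $O$-group $\mathcal G$, let $M_B(\mathcal G)$ be the group of vertical divisors $D$ on $\mathcal G_B$ with $m^*D=p_1^*D+p_2^*D$. Every $\chi\in\widehat G(B_K)$ has a divisor $\operatorname{div}\chi\in M_B(\mathcal G)$.

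**Lemma 2.4.** *A vertical divisor $D$ on $Y_B$ has a* level $n$: *if $f,g:Y'\to Y$ agree modulo $\pi^n$, then $f^*D=g^*D$. If $Y$ is smooth, $f^*D$ is defined for every morphism $f$ given only modulo $\pi^n$, compatibly with composition.*

*Proof.* Choose finitely many local equations $u$ of $D$, and $c$ such that all $\pi^cu^{\pm1}$ are regular. If $f\equiv g\bmod\pi^{2c+1}$, then $f^*u/g^*u\equiv1\bmod\pi$ near the special fiber. If $Y$ is smooth, a morphism modulo $\pi^n$ lifts étale locally near the special fiber. The resulting pullbacks glue by the first assertion. ∎

In particular, for smooth groups, elements of $M_B$ of level $n$ pull back to elements of $M_B$ along homomorphisms modulo $\pi^n$.

**Lemma 2.5.** (i) *Every fppf covering of $B_K$ is refined by $B'_K$ for some finite faithfully flat $B$-algebra $B'$.*

(ii) *For smooth $\mathcal G$ we have $\varinjlim_nR\Gamma_{\mathfrak m}(O,\widehat{\mathcal G}_n)=0$.*

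*Proof.* (i) As $B_K$ is Artinian, we may take the covering to be a free algebra with basis $1,e_2,\dots,e_d$. For large $N$, the $B$-span of $1$ and the $\pi^Ne_i$ is a subalgebra.

(ii) Let $j$ be the inclusion of the generic point. A character $\chi\in\widehat G(B_K)$ extends to $(\mathcal G_n)_B$ if $\operatorname{div}\chi$ has level $n$. Hence $\varinjlim\widehat{\mathcal G}_n=j_*\widehat G$ on the small site. By (i), the higher direct images under $j$ vanish there. So $R\Gamma(O,j_*\widehat G)=R\Gamma(K,\widehat G)$. ∎

## 3. Vanishing of $\mathcal Ext^1(\mathcal G,\mathbf G_m)$

In this section we prove Theorem 1.4. We begin with a cohomological statement that is used again in §4.

### 3.1. The affine line

**Proposition 3.1.** *Let $B$ be finite flat over $O$, or finite over a field. For $r>0$, every class in $H^r(B[t],\mathbf G_m)$ vanishes locally.*

*Proof.* On affine schemes these groups are insensitive to nilpotents [Ro, Lemma 2.2.9]. They vanish for the affine line over an algebraically closed field. This settles the field case.

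*Step 1: $H^r(\overline O[t],\mathbf G_m)=0$, where $\overline O$ is the valuation ring of $\overline K$.* Let $j$ and $i$ be the inclusions of the generic and special fibers. Let $A$ be a strict henselization of $\overline O[t]$ at a point of the special fiber.

The ring $A$ is a filtered colimit of regular local rings, so $\operatorname{Pic}A[1/\pi]=0$. Also $A[1/\pi]$ is a filtered colimit of rings of smooth affine $\overline K$-curves. By Tsen's theorem its $\mathbf G_m$-cohomology vanishes in degrees $\geq2$. So $R^qj_*\mathbf G_m=0$ for $q>0$ in the étale topology. Now use the sequence
$$0\to\mathbf G_m\to j_*\mathbf G_m\to i_*\mathbf Q\to0.$$
Its last two terms have no higher cohomology, and $\overline K^\times\to\mathbf Q$ is onto.

*Step 2: a large covering of $B$.* We may assume that $B$ is local. Start with $B\otimes\overline O$. Alternately localize at a maximal ideal and adjoin roots of all monic polynomials. In the limit we obtain a local ring $R$, integral over $\overline O$, in which every nonconstant monic polynomial has a root. It is a filtered colimit of finite faithfully flat $B$-algebras. So it suffices to prove that $H^r(R_{\rm red}[t],\mathbf G_m)=0$.

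The ring $R_{\rm red}[1/\pi]$ is the ring $\mathcal C(Y,\overline K)$ of locally constant functions on a profinite set $Y$. Since $R$ is local,
$$R_{\rm red}\subset\overline O+\mathcal C(Y,\overline{\mathfrak m}).$$
We claim that equality holds. Lift an element of $\mathcal C(Y,\overline{\mathfrak m})$ to $a\in R[1/\pi]$. Then $O[a]$ is finite over $O$, and $a^d\in\pi O[a]$ for some $d$. Choose $c$ with $\pi^cO[a]\subset R$.

The element $\binom{p^n}{l}a^l$ lies in $R$ if $l\ge cd$. For $0<l<cd$ it does so when $n$ is large. Hence $(Z-a)^{p^n}\in R[Z]$ for large $n$. A root of this polynomial in $R$ differs from $a$ by a nilpotent, which proves the claim.

*Step 3.* It follows that $R_{\rm red}$ is a filtered union of rings
$$R_N=\{(a_l)\in\overline O^N:\ a_1\equiv\dots\equiv a_N\bmod\overline{\mathfrak m}\}.$$
Let $\nu$ be the finite map $\operatorname{Spec}\overline O^N[t]\to\operatorname{Spec}R_N[t]$. There is an exact sequence of étale sheaves
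$$0\to\mathbf G_m\to\nu_*\mathbf G_m\to i_*(\mathbf G_m^N/\mathbf G_m)\to0,$$
where $i$ is the inclusion of $\mathbf A^1_{\overline k}$. It is exact on global sections. Its last two terms have no higher cohomology, by Step 1 and the field case. ∎

### 3.2. The additive group

We recall Cartier's description of the dual of the Witt vectors [Ca]. Let $\mathbf W(B)=1+sB[[s]]$, let $\mathbf W_m$ be its quotient modulo $s^{m+1}$, and put $\widehat{\mathbf W}=\varinjlim\widehat{\mathbf W}_m$. The map $\chi\mapsto\chi(1-ts)$ identifies
$$\widehat{\mathbf W}(B)=\{u\in B[t]^\times:u(0)=1\}.$$
For nilpotent $a$, the unit $1-at$ corresponds to the character $f\mapsto f(a)$. Locally every $u$ is a product of such units.

Proposition 3.1 and the Leray spectral sequence therefore give, for $R=O$ or $R$ a field,
$$R\Gamma(R[t],\mathbf G_m)=R\Gamma(R,\mathbf G_m)\oplus R\Gamma(R,\widehat{\mathbf W}).\tag{3.1}$$

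Let $Vf(s)=f(s^p)$. Extracting $p$th roots of the elements $a$ shows that $V^*$ is an epimorphism of the sheaf $\widehat{\mathbf W}$.

Over $\mathbf Z_{(p)}$, the sheaf $\widehat{\mathbf W}$ is a $\mathbf Z_{(p)}$-module. The group $W=\varprojlim W_m$ of $p$-typical Witt vectors is then a direct summand of $\mathbf W$, compatibly with $V$ and with the projection to $\mathbf G_a$. Since $W/VW=\mathbf G_a$, we obtain an exact sequence
$$0\to\widehat{\mathbf G}_a\to\widehat W\xrightarrow{V^*}\widehat W\to0.\tag{3.2}$$

**Lemma 3.2.** *Let $B$ be as in Proposition 3.1. Every extension $E$ of $\mathbf G_{a,B}$ by $\mathbf G_m$ splits locally.*

In characteristic $p$ this is contained in [Ro, Prop. 2.2.14]. Over a field of characteristic zero, any prime $p$ may be used below.

*Proof.* By Proposition 3.1 we may choose a scheme-theoretic section $\sigma$ with $\sigma(0)=0$. Its cocycle lies in $1+I[x,y]$ for some ideal with $I^e=0$. Let $d$ be the degree of the cocycle.

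The element $\sum_{l=1}^n\sigma(x_l)-\sigma(\sum x_l)$ of $\mathbf G_m$ is a product of values of the cocycle. So it is a symmetric polynomial of degree at most $de$, and it is compatible with setting $x_n=0$. For $m>de$ it is therefore a polynomial, independent of $n$, in the first $m$ elementary symmetric functions. Every point of $\mathbf W_m$ is fppf locally a product $\prod(1-x_ls)$. Hence
$$\prod(1-x_ls)\longmapsto\sum\sigma(x_l)$$
defines a homomorphism $\mathbf W_m\to E$.

We obtain $h:W\to E$ lifting $W\to\mathbf G_a$. By (3.2), locally $hV=\chi V$ for a character $\chi$ of $W$. Then $h-\chi$ descends to a splitting. ∎

Extensions of finite flat groups and of tori by $\mathbf G_m$ split locally [SGA7, VIII, 3.3.1]. Over a field, every group is filtered by finite groups, tori and copies of $\mathbf G_a$ [Ro, §2.1]. So **Theorem 1.4 holds over any field**.

Call an $O$-group *good* if, for every $B$, all extensions of $\mathcal G_B$ by $\mathbf G_m$ split locally. Goodness is stable under extensions and may be checked after a finite extension of $O$. Finite flat groups, tori and $\mathbf G_a$ are good.

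**Lemma 3.3.** *An $O$-group $\mathcal G$ is good if and only if every $D\in M_B(\mathcal G)$ is locally the divisor of a character of $G_{B_K}$.*

*Proof.* The line bundle $\mathcal O(D)$, with its rational section, is an extension of $\mathcal G_B$ by $\mathbf G_m$ split over $B_K$. The group axioms can be checked generically, by flatness. Conversely, a generic splitting of an extension has a divisor in $M_B(\mathcal G)$. The extension splits exactly when this is the divisor of a character. Finally, every extension locally has a generic splitting, by the field case and Lemma 2.5(i). ∎

### 3.3. Congruence subgroups of $\mathbf G_m$

For $0\neq\lambda\in\pi O$, let $\mathcal G^{(\lambda)}=\operatorname{Spec}O[x,(1+\lambda x)^{-1}]$, with group law $x+y+\lambda xy$ [WW]. The characters of its generic fiber are the $(1+\lambda x)^n$ with $n$ a locally constant integer. We have $(\mathbf G_m)_1=\mathcal G^{(\pi)}$.

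**Proposition 3.4.** *The group $\mathcal G^{(\lambda)}$ is good.*

*Proof.* *Characteristic zero.* If $v(\lambda)\le v(p)/(p-1)$, then $x\mapsto((1+\lambda x)^p-1)/\lambda^p$ is a finite flat isogeny onto $\mathcal G^{(\lambda^p)}$, as in [SOS]. So we may assume that $v(\lambda)>v(p)/(p-1)$.

Then $\lambda^{-1}\log(1+\lambda x)$ identifies the $\pi$-adic completions of $\mathcal G^{(\lambda)}$ and $\mathbf G_a$. By Lemma 2.4 it identifies their groups $M_B$. The characters of $\mathbf G_a$ over $B_K$ are the $\exp(ay)$ with $a$ nilpotent. As $\mathbf G_a$ is good, a given $D\in M_B(\mathcal G^{(\lambda)})$ is locally the divisor of
$$(1+\lambda x)^b\in B\langle x\rangle[1/\pi]^\times,\qquad b\in B_K,\quad b^e=0.$$
Here $B\langle x\rangle$ is the $\pi$-adic completion of $B[x]$.

Put $P_N(Z)=\prod_{l=0}^{N-1}(Z-l)$. We have $P_{p^{2m}}\equiv P_{p^m}^{\,p^m}\bmod p^m$. So for $0<i<e$, the coefficient of $Y^i$ in $P_{p^{2m}}(Z-Y)$ tends $p$-adically to zero as $m$ grows. Thus $P_N(Z-b)\in B[Z]$ for some $N$.

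Adjoin a root $z$. Then $n=z-b$ is a locally constant integer on $\operatorname{Spec}B_K$. The series $(1+\lambda x)^z=\sum\binom zi\lambda^ix^i$ is a unit of $B\langle x\rangle$, because $\lambda^i/i!$ is integral and tends to zero. Hence $D=\operatorname{div}(1+\lambda x)^{-n}$.

*Characteristic $p$.* After extending $O$, choose a nonunit $\mu$ with $\mu^{2p^2}\mid\lambda$. By Lemma 2.4, $D$ pulls back to zero on $\mathcal G^{(\lambda\mu^l)}$ for large $l$. These groups all have the same generic characters. By descending induction on $l$, subtracting the divisor of a character at each step, it suffices to treat the case $l=1$.

In that case pullbacks of $D$ depend only on morphisms modulo $\mu$. Modulo $\mu$ the group law is additive, so $D\in M_B(\mathbf G_a)$. Put $y=x/\mu$. Locally $D=\operatorname{div}\chi(y)$ for a character $\chi$ of $\mathbf G_a$. This character is integral, since $D$ vanishes on $\mathcal G^{(\lambda\mu)}$. By [Ro, Lemma 2.2.5],
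$$\chi(y)=\prod_i\exp_p(a_iy^{p^i}),\qquad a_i\in B,\quad a_i^p=0,$$
where the product is finite and $\exp_p$ is the exponential truncated below degree $p$.

The $i$th factor is pulled back along $x\mapsto x^{p^i}$ from $\mathcal G^{(\lambda^{p^i})}$, and the pair $(\lambda^{p^i},\mu^{p^i})$ satisfies the same divisibility condition. So it suffices to treat $\chi=\exp_p(ay)$ with $a^p=0$.

Put $\nu=\lambda\mu$ and $\theta=\mu^{2p}$, so that $\theta^p\mid\nu$. Adjoin a root $w$ of
$$w^p=\nu^{p-1}\theta^{-p}(a+\theta w).$$
Then $z=a+\theta w$ satisfies $z^p=\nu^{p-1}z$. So $z=n\nu$ for a locally constant $n\in\{0,\dots,p-1\}$ on $\operatorname{Spec}B_K$. Now
$$(1+\nu y)^n=\sum_{i<p}\frac{z(z-\nu)\cdots(z-(i-1)\nu)}{i!}\,y^i\equiv\exp_p(ay)\pmod\theta.$$
Hence $(1+\lambda x)^n\exp_p(-ay)=1+\theta h(y)$, with $h\in B[y]$ of degree at most $2p-2$. This lies in $1+\mu B[x]$, so $D=\operatorname{div}(1+\lambda x)^n$. ∎

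### 3.4. The general case

**Lemma 3.5.** *Let $0\to\mathcal G\to\mathcal P\to\mathcal Q\to0$ be exact, with $\mathcal G$ smooth with connected fibers, and let $n\ge1$.*

(i) *If $\mathcal Q=\mathbf G_m$, the sequence splits modulo $\pi^n$ after an unramified extension of $O$.*

(ii) *If $\mathcal Q=\mathbf G_a$, its pullback to $W_m$ splits modulo $\pi^n$ for large $m$.*

*Proof.* Over $k$, extensions of $\mathbf G_m$ by $\mathbf G_a$ split, and extensions of $W_m$ by $\mathbf G_a$ split after pullback to $W_{m+1}$ [Se, Ch. VII, §2]. The groups $\mathcal G_k$ and $\mathcal P_k$ are products of a torus and a split unipotent group. Together these facts give the case $n=1$.

Given a splitting modulo $\pi^l$, lift it as a scheme-theoretic section modulo $\pi^{l+1}$. Its failure to be additive is a symmetric cocycle over $k$ with values in $\operatorname{Lie}\mathcal G_k$. By the facts just recalled this is a coboundary, after increasing $m$ in case (ii). So the lift can be corrected. ∎

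*Proof of Theorem 1.4.* Passing to henselizations and using the field case, it suffices to show that every $O$-group is good.

*Step 1: dilatations.* Let $\mathcal G\to\mathcal H$ be an elementary dilatation of type $\mathcal Q=\mathbf G_a$ or $\mathbf G_m$ between smooth groups with connected fibers. Suppose that $\mathcal H$ is good. We show that $\mathcal G$ is good.

The group $\mathcal Q_1$ is $\mathbf G_a$ or $\mathcal G^{(\pi)}$, so the group $\mathcal P$ of Lemma 2.2 is good. In the additive case so is $\mathcal P\times_{\mathbf G_a}W_m$, being an extension of $\mathcal P$ by $W_{m-1}$.

Let $D\in M_B(\mathcal G)$ have level $n$. By Lemma 3.5, after an unramified extension $\mathcal G$ embeds in a good group with a retraction $\rho$ modulo $\pi^n$. The divisor $\rho^*D$ is locally the divisor of a character. Hence so is its restriction $D$.

*Step 2: smooth groups with connected fibers.* After extending $O$, write $G=\mathbf G_m^r\times U$ with $U$ split unipotent. A character of $G$ has divisor a multiple of $\mathcal G_k$ and equals $1$ on the zero section. So it extends to $\mathcal G$.

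Choose coordinates on $U$, vanishing at the origin, in which the group law is triangular. Multiply them successively by powers of $\pi$, so that they become regular on $\mathcal G$ and the group law becomes integral. This gives a generic isomorphism $\mathcal G\to\mathcal H$ with $\mathcal H$ filtered by copies of $\mathbf G_m$ and $\mathbf G_a$, hence good.

After an unramified extension, the tori in Lemma 2.3 split, so all types may be taken to be $\mathbf G_a$ or $\mathbf G_m$. Step 1 shows that $\mathcal G$ is good.

*Step 3: all groups.* Let $E$ be an extension of $\mathcal G_B$ by $\mathbf G_m$, and put $\mathcal U=\operatorname{Res}_{B/O}\mathbf G_m$. Apply Weil restriction and pull back along $\mathcal G\to\operatorname{Res}_{B/O}\mathcal G_B$. This gives an exact sequence of $O$-groups
$$0\to\mathcal U\to\mathcal E\to\mathcal G\to0.$$
We recover $E$ by base change to $B$ and pushout along $\mathcal U_B\to\mathbf G_m$.

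Embed $\mathcal E$ in a smooth group $\mathcal H$ with connected fibers. Then $\mathcal E$ is a pullback of $\mathcal H\to\mathcal H/\mathcal U$. So $E$ is a pullback of an extension of $(\mathcal H/\mathcal U)_B$ by $\mathbf G_m$, which splits locally by Step 2. ∎

## 4. Local Duality

In this section we prove Theorem 1.3. For use in §5, we let $O$ be either the henselization or the completion of $X$ at a closed point. Write $O^c$ and $K^c$ for the completions.

We compute cohomology by Godement complexes $C(T,\mathcal F)$, which are functorial in $T$ and $\mathcal F$ and carry cup products. Since $\mathbf Q/\mathbf Z$ is injective, a trace on $H^3$ of a complex is induced by a chain map to $\mathbf Q/\mathbf Z[-3]$. Using $H^3_{\mathfrak m}(O^c,\mathbf G_m)=\operatorname{Br}K^c=\mathbf Q/\mathbf Z$, define
$$\delta(\mathcal G)=\operatorname{Cone}\bigl(R\Gamma(O^c,\mathcal G)\to R\Gamma_{\mathfrak m}(O,\widehat{\mathcal G})^*[-3]\bigr).$$
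By Theorem 1.4, this functor takes short exact sequences to exact triangles. We shall show that it vanishes.

### 4.1. Cohomology of $\widehat{\mathbf G}_a$

**Lemma 4.1.** *Let $R$ be a regular noetherian ring of étale $p$-cohomological dimension at most $1$. For $r\ge3$, the group $H^r(R,\mathbf G_m)$ is torsion and has no $p$-torsion.*

*Proof.* It is torsion by regularity. The étale cone of $p$ on $\mathbf G_m$ has $p$-torsion cohomology sheaves in degrees $-1$ and $0$. So its cohomology vanishes in degrees $\ge2$. ∎

Noetherian $\mathbf F_p$-algebras satisfy the dimension bound [SGA4, X, 5.1]. By Gabber's affine base change theorem [Ga], so does any ring that is henselian along an ideal with such a quotient.

**Proposition 4.2.** *Let $R$ be a field or discrete valuation ring of characteristic $p$ whose fraction field has degree $p$ over its subfield of $p$th powers. Then $R\Gamma(R,\widehat{\mathbf G}_a)=\Omega^1_R[-2]$. If $\operatorname{char}K=p$, then $\delta(\mathbf G_a)=0$.*

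*Proof.* In degrees at most $3$ the first assertion is [Ro, Props. 2.5.2, 2.7.6, 2.8.9]. By (3.1) and Lemma 4.1, the $\mathbf Z_{(p)}$-module $H^r(R,\widehat{\mathbf W})$ vanishes for $r\ge3$. So (3.2) handles the remaining degrees.

Hence $R\Gamma_{\mathfrak m}(O,\widehat{\mathbf G}_a)=(\Omega^1_K/\Omega^1_O)[-3]$, which is unchanged by completion. For complete $O$, cup product identifies $\Omega^1_K$ with the Pontryagin dual of $K$, and $\Omega^1_O$ with the annihilator of $O$ [Ro, Props. 3.5.5, 4.4.1]. ∎

In characteristic zero we need the following consequence of [BN, Thm. A(1)].

> **(BN)** Let $Y$ be a smooth curve over a $p$-adic integer ring $O^c$, with geometrically irreducible fibers. If $\beta\in\operatorname{Br}(Y_{K^c})$ evaluates to zero on $Y(O_L)$ for every finite extension $L/K^c$, then $\beta$ extends to $Y$.

The cited theorem says that $\beta$ has Swan conductor zero and residue zero. So $\beta$ is unramified along the special fiber, and it extends by purity.

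**Proposition 4.3.** *If $\operatorname{char}K=0$, then $\delta(\mathbf G_a)=0$.*

*Proof.* Put $N^r=H^r_{\mathfrak m}(O,\widehat{\mathbf W})$. We show that $N^r=0$ for $r\neq3$ and that $\mathbf W(O^c)\to(N^3)^*$ is bijective. The same then holds for the summand $W$. The proposition follows from (3.2) and the exact sequence $0\to W(O^c)\xrightarrow VW(O^c)\to O^c\to0$.

*Step 1: vanishing.* Let $Z$ be the special fiber of $\mathbf A^1_O$. By (3.1),
$$H^r_Z(\mathbf A^1_O,\mathbf G_m)=H^r_{\mathfrak m}(O,\mathbf G_m)\oplus N^r.$$
The rings $O[t]$ and $K[t]$ have only constant units and have trivial Picard groups, and $\operatorname{Br}O[t]$ injects into $\operatorname{Br}K[t]$. So $N^r=0$ for $r\le2$.

Let $A$ be the henselization of $O[t]$ along $\pi$. Excision gives exact sequences
$$H^{r-1}(A_K,\mathbf G_m)\xrightarrow{\partial}H^r_Z(\mathbf A^1_O,\mathbf G_m)\to H^r(A,\mathbf G_m).$$
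For $r\ge3$ the outer groups are torsion, so the $\mathbf Z_{(p)}$-module $N^r$ is $p$-primary. By Lemma 4.1 it lies in the image of $\partial$.

The ring $A_{\overline K}$ is a filtered colimit of rings of smooth affine $\overline K$-curves, so it has no $\mathbf G_m$-cohomology in degrees $\ge2$. Its Picard group vanishes too. Indeed, for $L/K$ finite with residue field $k_L$, the ring $A\otimes O_L$ is regular with Picard group $\operatorname{Pic}k_L[t]=0$. Hence
$$H^{r-1}(A_K,\mathbf G_m)=H^{r-1}(K,A_{\overline K}^\times).$$
This vanishes for $r\geq4$, because $K$ has strict cohomological dimension $2$. So $N^r=0$ for $r\ge4$.

*Step 2: the pairing.* A class in $N^3$ comes from some $\widehat{\mathbf W}_m$, and it dies on a congruence subgroup of $\mathbf W_m$ by Lemma 2.5. So it defines a continuous character of the compact group $\mathbf W(O^c)$.

Let $L/K^c$ be finite and $x\in O_L$. Evaluation at $N_{L/K^c}(1-xs)$ is the map $u\mapsto N_{L/K^c}u(x)$ from $\widehat{\mathbf W}$ to $\mathbf G_m$, as one checks on the generators $u=1-at$. Corestriction preserves local invariants. Hence, up to a universal sign,
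$$\langle N_{L/K^c}(1-xs),\partial\beta\rangle=\operatorname{inv}_L\beta(x)\tag{4.1}$$
for $\beta\in\operatorname{Br}A_K$ with $\partial\beta\in N^3$.

*Step 3: injectivity.* Suppose that $\partial\beta\in N^3$ defines the zero character. The class $\beta$ comes from $Y_K$, for a connected affine étale $\mathbf A^1_O$-scheme $Y$ with special fiber $Z$. As $Y$ has an $O$-point, $Y_K$ is geometrically irreducible. By (4.1) and (BN), $\partial\beta$ dies over $O^c$.

By Néron desingularization, $\partial\beta$ then dies over a smooth $O$-algebra that maps to $O^c$. This algebra has an $O$-point by Hensel's lemma. So $\partial\beta=0$.

*Step 4: surjectivity.* Let $a\in\pi O$ and $\psi\in H^2(K,\mathbf Z)$. By local class field theory, $\psi$ corresponds to an arbitrary character of finite order of $(K^c)^\times$. Put $\beta=\psi\cup(1-at)\in\operatorname{Br}A_K$. It vanishes at $t=0$, so $\partial\beta\in N^3$.

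Every polynomial in $\mathbf W(O^c)$ is a product of norms as in (4.1), and the polynomials are dense. Hence $\partial\beta$ is the character $f\mapsto\pm\psi(f(a))$. These characters separate points, since a power series equal to $1$ on $\pi O$ is $1$. So $N^3$ is the whole Pontryagin dual of $\mathbf W(O^c)$. ∎

### 4.2. Duality for all models

**Proposition 4.4.** *We have $\delta(\mathcal G)=0$ for every $O$-group $\mathcal G$.*

*Proof.* By Lemma 2.2, an elementary dilatation of type $\mathcal Q$ induces an isomorphism on $\delta$ provided that $\delta(\mathcal Q)=\delta(\mathcal Q_1)=0$. This applies to $\mathcal Q=\mathbf G_a$.

*Congruence subgroups.* Let $\mathcal G$ be smooth. For $n\ge1$ the special fiber of $\mathcal G_n$ is a vector group, so $\delta(\mathcal G_{n+1})\to\delta(\mathcal G_n)$ is an isomorphism. Thus $\delta(\mathcal G_1)=R\varprojlim\delta(\mathcal G_n)$.

The complexes $R\Gamma(O^c,\mathcal G_n)=\mathcal G_n(O^c)$ are compact groups with zero intersection, so their derived limit is zero. The derived limit of the $R\Gamma_{\mathfrak m}(O,\widehat{\mathcal G}_n)^*$ is zero by Lemma 2.5. Hence $\delta(\mathcal G_1)=0$.

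*Tori.* Let $\mathcal T$ be an $O$-torus with character lattice $Y$. The map $H^r(O,Y)\to H^r(K,Y)$ is bijective for $r\neq2$. For $r=2$, Tate–Nakayama duality [Mi, I.2] identifies its dual with the valuation map
$$T(K^c)_{\rm pro}\to\operatorname{Hom}_{\operatorname{Gal}(\overline k/k)}(Y,\mathbf Z_{\rm pro}).$$
This map is onto with kernel $\mathcal T(O^c)$, so $\delta(\mathcal T)=0$.

*The general case.* If $\mathcal G$ is smooth with connected fibers, Lemma 2.3 now gives $\delta(\mathcal G)\simeq\delta(\mathcal G_1)=0$. Lemma 2.1 finishes the proof. ∎

*Proof of Theorem 1.3.* The isomorphism is Proposition 4.4 for complete $O$. It shows that $y\in H^{2-r}(K,\widehat G)$ annihilates $H^r(O,\mathcal G)$ exactly when its boundary in $H^{3-r}_{\mathfrak m}(O,\widehat{\mathcal G})$ vanishes. This means that $y$ extends over $O$. ∎

**Corollary 4.5.** *For $\mathcal F=\mathcal G$ or $\widehat{\mathcal G}$, the map $R\Gamma_{\mathfrak m}(O,\mathcal F)\to R\Gamma_{\mathfrak m}(O^c,\mathcal F)$ is an isomorphism.*

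*Proof.* For $\mathcal G$ this is [DH1, Lemma 2.6]. For $\widehat{\mathcal G}$, compare Proposition 4.4 for $O$ and for $O^c$. ∎

## 5. Global Duality

In this section $K$ is a global field, $\Omega$ is its set of places, and $\mathcal O_v\subset K_v$ are the completions.

Besides the results above, we use the following facts about a $K$-group $G$. They are taken from [Ro], except where another source is named. For number fields, (a) is classical [Mi, I.2].

(a) The map $H^r(K_v,\widehat G)\to H^{2-r}(K_v,G)^*$ is injective for $r=1,2$. For finite $v$ we have $H^2(K_v,G)\simeq\widehat G(K_v)^*$, and classes in $H^2(K_v,\widehat G)$ pair continuously with $G(K_v)$ (Ch. 3).

(b) The group $\widehat G(K)$ is finitely generated, $H^1(K,G)$ and $H^1(K,\widehat G)$ have finite exponent, and $H^2(K,\widehat G)$ is torsion (§3.2, Lemmas 3.4.1, 3.5.1).

(c) For any model $\mathcal G$, the map $H^1(\mathcal O_v,\mathcal G)\to H^1(K_v,G)$ is injective for almost all $v$ (Prop. 4.3.9).

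(d) The group $G(\mathbf A)/G(K)$ is an extension of $\mathbf Z^d$ by a profinite group for function fields, and of $\mathbf R^d$ by a compact group for number fields (§5.8).

(e) For $S\ne\emptyset$, the class group $G(\mathbf A^S)/G(K)\prod_{v\notin S}\mathcal G(\mathcal O_v)$ is finite ([Bo], [Co, Thm. 1.3.1]). Here $\mathbf A^S$ denotes the adeles away from $S$.

### 5.1. Change of $S$

Extend $\mathcal G$ to an $X$-group, by spreading out and taking a closure in $\mathrm{GL}_n$ at the finitely many remaining places. Two extensions agree at almost all places.

Let $\mathcal F$ be $\mathcal G$, $\widehat{\mathcal G}$ or $\mathbf G_m$. As $S_0$ runs over the finite subsets of $S$ containing the archimedean places, put
$$C(X_S,\mathcal F)=\varinjlim C(X_{S_0},\mathcal F),\qquad
P_S(\mathcal F)=\varinjlim\Bigl(\prod_{v\in S_0}C(K_v,\mathcal F)\times\prod_{v\in S\setminus S_0}C(\mathcal O_v,\mathcal F)\Bigr).$$
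At an archimedean place we use the Tate complex of the Galois action on $C(\overline K_v,\mathcal F)$. The same formula defines $P_\Sigma$ for a set $\Sigma$ of finite places. By (c) and Lemma 2.1, $H^r(P_S(\mathcal G))=P_S^r(G)$.

Define $R\Gamma_c(X_S,\mathcal F)$ to be the fiber of $C(X_S,\mathcal F)\to P_S(\mathcal F)$. For finite $S$ this is the definition of [DH1]. Cochains on $X_S$ act on it by cup product.

Let $S\subset S'$ and $\Sigma=S'\setminus S$. Define
$$\begin{aligned}
D_c(\mathcal F)&=\operatorname{fib}\Bigl(C(X_{S'},\mathcal F)\oplus\prod_{v\in\Sigma}C(\mathcal O_v,\mathcal F)\to P_{S'}(\mathcal F)\Bigr),\\
D(\mathcal F)&=\operatorname{fib}\Bigl(C(X_{S'},\mathcal F)\oplus\prod_{v\in\Sigma}C(\mathcal O_v,\mathcal F)\to P_{\Sigma}(\mathcal F)\Bigr).
\end{aligned}$$
Their elements are triples, with $d(x,y,z)=(dx,dy,x-y-dz)$.

The fiber of $\prod_\Sigma C(\mathcal O_v,\mathcal F)\to P_\Sigma(\mathcal F)$ is $\bigoplus_\Sigma R\Gamma_{\mathfrak m}(\mathcal O_v,\mathcal F)$. By étale excision and Corollary 4.5, so is the fiber of $C(X_S,\mathcal F)\to C(X_{S'},\mathcal F)$. Hence the natural maps
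$$R\Gamma(X_S,\mathcal F)\to D(\mathcal F),\qquad R\Gamma_c(X_S,\mathcal F)\to D_c(\mathcal F)\tag{5.1}$$
are quasi-isomorphisms. The subcomplex $\{y=0\}$ of $D_c(\mathcal F)$ gives an exact triangle
$$R\Gamma_c(X_{S'},\mathcal F)\to R\Gamma_c(X_S,\mathcal F)\to\prod_{v\in\Sigma}R\Gamma(\mathcal O_v,\mathcal F).\tag{5.2}$$

In particular, $H^3_c(X_S,\mathbf G_m)=H^3_c(X_\Omega,\mathbf G_m)$. By class field theory this group is $\mathbf Q/\mathbf Z$, through the sum of the local invariants. This trace defines the map $\phi$ of Theorem 1.1. Let $\Delta_S(\mathcal G)$ be its cone.

**Proposition 5.1.** *We have $\Delta_{S'}(\mathcal G)\simeq\Delta_S(\mathcal G)$.*

*Proof.* The usual product on fibers,
$$(x,y,z)\cdot(x',y',z')=\bigl(xx',\ yy',\ zx'+(-1)^{\deg y}yz'\bigr),$$
is a chain map $D_c(\mathcal G)\otimes D(\widehat{\mathcal G})\to D_c(\mathbf G_m)$. Under (5.1) it is the cup product on $X_S$.

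The subcomplexes $\{y=0\}$ and $\{x'=0\}$ multiply to zero. So we obtain a morphism from the triangle (5.2) for $\mathcal G$ to the shift by $-3$ of
$$R\Gamma(X_{S'},\widehat{\mathcal G})^*\to R\Gamma(X_S,\widehat{\mathcal G})^*\to\prod_{v\in\Sigma}R\Gamma_{\mathfrak m}(\mathcal O_v,\widehat{\mathcal G})^*.$$
Its first two components are the maps $\phi$. Up to sign, the third is the product of the isomorphisms of Theorem 1.3. ∎

### 5.2. Proof of Theorem 1.1

By Proposition 5.1, $\Delta_S(\mathcal G)$ is isomorphic to $\Delta(G):=\Delta_\Omega(\mathcal G)$, which depends only on $G$. The functor $\Delta$ is additive. It is exact, by spreading out and the field case of Theorem 1.4. So it suffices to prove unique divisibility in three cases.

* If $G$ is finite, choose a finite $S$ such that $G$ has a finite flat model over $X_S$. For such models, Artin–Mazur–Milne duality says that $\phi$ is an isomorphism ([Mi, III.3.2, III.8.2], [DH1, Thm. 1.1]). So $\Delta(G)=0$.
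* If $G$ is a torus, or is $\mathbf G_a$ in characteristic zero, then every $n\ge1$ is an isogeny of $G$. By the finite case, $n$ acts invertibly on $\Delta(G)$.
* If $G=\mathbf G_a$ in characteristic $p$, Proposition 4.2 shows that $\phi$ is concentrated in degree $1$ for $S=\Omega$. There it is the map $\mathbf A/K\to H^2(K,\widehat{\mathbf G}_a)^*$, which is bijective [Ro, Prop. 5.7.3].

If an integer kills $G$, it kills $\Delta(G)$, which is then zero.

It remains to treat $\phi^r$ for $r\ge2$. The group $H^2_c(X_\Omega,G)$ vanishes for $\mathbf G_a$. It vanishes for $\operatorname{Res}_{L/K}\mathbf G_m$ with $L/K$ finite separable, by Hilbert 90 and the Hasse principle for Brauer groups. By restriction and norm it has finite exponent for tori, and hence for every $G$.

For $r\geq3$, the group $H^r_c(X_\Omega,G)$ is torsion, since $P^{r-1}_\Omega(G)$ is a direct sum of torsion groups. By (b), $H^{3-r}(K,\widehat G)^*$ is torsion for $r\ge2$. So for $r\ge2$ the uniquely divisible group $H^r(\Delta(G))$ is torsion, hence zero.

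Thus, for every $S$, the map $\phi^r$ is bijective for $r\ge3$, and $\phi^2$ is onto with divisible kernel. By (5.2) and Lemma 2.1, $H^2_c(X_S,\mathcal G)$ is a quotient of $H^2_c(X_\Omega,G)$. It therefore has finite exponent, and that kernel is zero. ∎

The proof also shows that $\phi^1$ has divisible kernel and uniquely divisible cokernel.

### 5.3. Proof of Theorem 1.2

Write $P^r=P_S^r(G)$ and $Ш^r=Ш^r(\mathcal O_S,\mathcal G)$.

*Step 1: the last six terms.* Substitute $\phi^2$ and $\phi^3$ into the long exact sequence defining $H^\bullet_c$. This gives the sequence from $H^1(\mathcal O_S,\mathcal G)$ onward. If $v\in S$ is finite, then $\widehat{\mathcal G}(\mathcal O_S)\subset\widehat G(K_v)$, so the last map is onto by (a).

*Step 2: $H^1(\mathcal O_S,\mathcal G)$ has finite exponent.* By (b), (c) and Lemma 2.1, a fixed multiple of every class dies over $K$ and over all $\mathcal O_v$ with $v\notin S$. By (5.1) with $S'=\Omega$, the classes with this property form the finite group in (e).

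*Step 3: the first three terms.* By Theorem 1.3 and Lemma 2.1, each $H^2_{\mathfrak m}(\mathcal O_v,\widehat{\mathcal G})$ has finite exponent. With (b), localization shows that $H^2(\mathcal O_S,\widehat{\mathcal G})$ is torsion. So its dual $\Pi$ is profinite. The map $P^0\to\Pi$ is continuous, by (a) and because each class is integral at almost all places.

Let $C=P^0/\mathcal G(\mathcal O_S)$, with the quotient topology. There is an exact sequence
$$0\to C\to H^1_c(X_S,\mathcal G)\to Ш^1\to0.\tag{5.3}$$

Let $C'$ be the image of $\prod'_{v\in S}G(K_v)\times\prod_{v\notin S}\mathcal G(\mathcal O_v)$ in $G(\mathbf A)/G(K)$. It is an open subgroup. The group $C$ is the quotient of $C'$ by the compact group $\prod_{v\notin S}\mathcal G(\mathcal O_v)$ and the archimedean norm groups, which have finitely many components.

For function fields, (d) shows that $C$ is the product of a profinite group and some $\mathbf Z^d$. For number fields, the identity component of $C'$ is divisible, being connected and locally compact. By (d), the quotient of $C$ by its image is profinite.

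Now apply $L(M)=\operatorname{Ext}^1(\mathbf Q/\mathbf Z,M)$. This functor is right exact and kills divisible groups. The natural map $M\to L(M)$ has divisible cokernel. It is bijective if $M$ is profinite or has finite exponent, and $L(\mathbf Z)=\mathbf Z_{\rm pro}$. Hence $L(C)=C_{\rm pro}$.

By the last sentence of §5.2, $\phi^1$ induces $L(H^1_c(X_S,\mathcal G))\simeq\Pi$. By Step 2, $\operatorname{Hom}(\mathbf Q/\mathbf Z,Ш^1)=0$. So (5.3) yields an exact sequence
$$0\to C_{\rm pro}\to\Pi\to Ш^1\to0.\tag{5.4}$$
The first map is the continuous extension of $C\to\Pi$, because the difference of the two is a homomorphism from a divisible group to a profinite group.

Since $C_{\rm pro}$ is the cokernel of $\mathcal G(\mathcal O_S)_{\rm pro}\to P^0_{\rm pro}$, the sequence (5.4) completes the nine-term sequence.

*Step 4: injectivity on the left.* Let $K$ be a function field. Then $\mathcal G(\mathcal O_S)$ is discrete in $P^0$. So any character of finite order of $\mathcal G(\mathcal O_S)$ extends to a continuous character $\chi:P^0\to\mathbf R/\mathbf Z$.

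Some multiple $n\chi$, with $n\geq1$, factors through the quotient $\mathbf Z^d$ of $C$. Choose a character $\chi'$ of $\mathbf Z^d$ with $n\chi'=n\chi$. Then $\chi-\chi'$ is an extension of finite order. Hence $\mathcal G(\mathcal O_S)_{\rm pro}\to P^0_{\rm pro}$ is injective.

*Step 5: finiteness and duality.* The cohomology groups of $\mathcal G$ on $X$ and on $X_S$ are countable. Indeed, they are computed by truncated hypercoverings by affine quasi-finite flat schemes. There are countably many of these, and $\mathcal G$ has countably many points on each term.

By (5.4), $Ш^1$ is then a countable compact Hausdorff group, hence finite. It is dual to the annihilator of $P^0$ in $H^2(\mathcal O_S,\widehat{\mathcal G})$. By (a), this annihilator is $Ш^2(\mathcal O_S,\widehat{\mathcal G})$.

Finally, $Ш^2$ is the quotient of the compact group $H^1(\mathcal O_S,\widehat{\mathcal G})^*$ by the image of $P^1$. This image contains the image $I$ of $\prod H^1(\mathcal O_v,\mathcal G)$, where $v$ runs over the finite places in $S$.

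By Theorem 1.3, $I$ is the image of the dual of
$$H^1(\mathcal O_S,\widehat{\mathcal G})\to\bigoplus H^2_{\mathfrak m}(\mathcal O_v,\widehat{\mathcal G}),$$
so it is closed. By (5.2), the quotient by $I$ embeds in the countable group $H^2_c(X,\mathcal G)$. Hence $I$ is open.

It follows that $Ш^2$ is finite and dual to the annihilator of $P^1$ in $H^1(\mathcal O_S,\widehat{\mathcal G})$. By (a), this annihilator is $Ш^1(\mathcal O_S,\widehat{\mathcal G})$. ∎

## References

[AM] D. Arinkin, J. Mundinger, *Cartier duality via Mittag-Leffler modules*, arXiv:2512.13856.

[An] S. Anantharaman, *Schémas en groupes, espaces homogènes et espaces algébriques sur une base de dimension 1*, Mém. Soc. Math. France **33** (1973).

[BN] M. Bright, R. Newton, *Evaluating the wild Brauer group*, Invent. Math. **234** (2023).

[Bo] A. Borel, *Some finiteness properties of adele groups over number fields*, Publ. Math. IHÉS **16** (1963).

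[Ca] P. Cartier, *Groupes formels associés aux anneaux de Witt généralisés*, C. R. Acad. Sci. Paris **265** (1967).

[Ce] K. Česnavičius, *Poitou–Tate without restrictions on the order*, Math. Res. Lett. **22** (2015).

[Co] B. Conrad, *Finiteness theorems for algebraic groups over function fields*, Compos. Math. **148** (2012).

[DH1] C. Demarche, D. Harari, *Artin–Mazur–Milne duality for fppf cohomology*, Algebra Number Theory **13** (2019).

[DH2] C. Demarche, D. Harari, *Duality for complexes of tori over a global field of positive characteristic*, J. Éc. polytech. Math. **7** (2020).

[EGA IV] A. Grothendieck, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS **32** (1967).

[Ga] O. Gabber, *Affine analog of the proper base change theorem*, Israel J. Math. **87** (1994).

[Mi] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

[Ro] Z. Rosengarten, *Tate duality in positive dimension over function fields*, Mem. Amer. Math. Soc. **290** (2023); arXiv:1805.00522. Numbers refer to the arXiv text.

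[RR] G. Ribeiro, Z. Rosengarten, *Extensions of abelian schemes and the additive group*, arXiv:2506.17393.

[Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. **305**.

[SGA7] A. Grothendieck et al., *Groupes de monodromie en géométrie algébrique I*, Lecture Notes in Math. **288**.

[SOS] T. Sekiguchi, F. Oort, N. Suwa, *On the deformation of Artin–Schreier to Kummer*, Ann. Sci. Éc. Norm. Supér. **22** (1989).

[Su] T. Suzuki, *Duality for cohomology of curves with coefficients in abelian varieties*, Nagoya Math. J. **240** (2020).

[WW] W. Waterhouse, B. Weisfeiler, *One-dimensional affine group schemes*, J. Algebra **66** (1980).
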